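\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Quantum graphs: short proofs for operator bimodules and quantum automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a finite-dimensional $C^*$-algebra with an arbitrary faithful state. Daws proved that undirected quantum adjacency matrices over $B$ correspond to self-adjoint $B'$-bimodules which are invariant under the modular group. He also proved that a compact quantum group acts on such a matrix exactly when it preserves an associated bimodule. We give short, self-contained proofs of both theorems, starting from two identities for rank-one operators. The first theorem comes from asking when the image and the kernel of an idempotent are closed under adjoints. The second comes from counting edges. Its proof uses no quantum group theory, and applies to every state-preserving unital $*$-homomorphism $B\to B\otimes C$, for any unital $C^*$-algebra $C$.
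\end{abstract}

\section{Introduction}

A \emph{quantum graph} has a finite-dimensional $C^*$-algebra $B$ in place of a vertex set. Its edges can be described by a bimodule over the commutant $B'$, following \cite{dsw, weaver}, or by an adjacency matrix acting on $L^2(B)$, following \cite{mrv}. The second description depends on a faithful state $\psi$. For tracial states the descriptions were matched by graphical arguments in \cite{mrv, grom}, and adjacency matrices for non-tracial states appear in \cite{bcehpsw, matsuda}.

For arbitrary $\psi$, with density $Q$, the link was made by Daws \cite{daws}. His equivalence theorem, \cite[Theorem~5.17]{daws}, gives explicit bijections between:
\begin{itemize}
\item self-adjoint, undirected, Schur-idempotent operators $A$ on $L^2(B)$;
\item projections in $B\otimes B^\op$ fixed by the tensor swap and by the modular group;
\item self-adjoint $B'$-bimodules $S$ with $QSQ^{-1}=S$.
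\end{itemize}
The proof computes how each axiom transforms under a two-parameter family of maps twisted by the modular group, solves the resulting equations in $B\otimes B^\op$, and then translates the solution to subspaces. The other main result, \cite[Theorem~9.18]{daws}, describes the quantum symmetries of $A$ by invariance of a bimodule. There one extends a coaction to $\mc B(L^2(B))$, identifies the unitary implementing this extension by means of the antipode and the scaling group, and applies complete reducibility of corepresentations.

The equivalence has since been revisited. Wasilewski \cite{was} treats directed graphs, for suitably normalised $\psi$, using the KMS inner product, an operator-valued weight and Hilbert modules. In \cite[Section~2]{daws2}, which follows notes of Yamashita and quotes the basic bijection from \cite{daws}, Schur multiplication by $A$ is made an orthogonal projection by twisting the inner product; see also \cite{bjk}. For the theorem on symmetries we know of no other proof in full generality. A related statement for matrix algebras with their trace is proved in \cite{csw}, using representation categories.

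This note reproves both theorems in full. For the first, Theorem~\ref{thm:equiv}, we pass to subspaces at once, so that there are no twisted equations to solve. The matrix $A$ defines an idempotent map with image $Q^{1/2}S$ and kernel $(Q^{-1/2}S)^\perp$. It is self-adjoint exactly when these two spaces are, that is, when
\[ Q^{1/2}SQ^{-1/2}=S^*=Q^{-1/2}SQ^{1/2}. \]
Both conditions on $S$ can be read from this line. We need no formula for the adjoint of the multiplication, no modified inner product, and no modular theory beyond the identity \eqref{eq:Q} below.

For the second, Theorem~\ref{thm:aut}, we imitate the proof that a permutation of a finite graph which sends edges to edges is an automorphism. We expand the square of the difference between $A$ and its translate, and find that each of the four terms counts the edges. The coproduct is never used.

Several ingredients are not new, although we prove all that we use. The formulae of Lemma~\ref{lem:rankone} occur in \cite[Section~2.2]{daws2} and in the proof of \cite[Proposition~5.3]{daws}. Lemma~\ref{lem:bimod} is standard, compare \cite[Proposition~2.23]{weaver}, and the description of an idempotent by two bimodules is in \cite[Theorem~5.12]{daws}. Our functional $\tau$ is that of \cite[Lemma~9.15]{daws}, and \eqref{eq:count} is a form of the observation in \cite[Lemma~9.17]{daws} that $A$ is the projection of an invariant vector. The notation $bEa$ comes from the basic construction \cite{jones} for $\mathbb C\subseteq B$. Our contribution is the two arguments just described.

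Sections~\ref{sec:adj} and~\ref{sec:bimod} give the definitions, with one lemma each. Section~\ref{sec:equiv} proves the equivalence, together with the companion results of \cite{daws} on loops and on idempotents. Section~\ref{sec:aut} treats quantum automorphisms.

\subsection{Notational conventions}

Inner products are linear on the right. We fix a finite-dimensional $C^*$-algebra $B$ and a faithful state $\psi=\Tr(Q\,\cdot)$, where $Q\in B$ is positive and invertible, and we put $r=Q^{1/2}$. By the trace property,
\begin{equation}\label{eq:Q}
\psi(ax)=\psi(x\,QaQ^{-1}) \qquad (a,x\in B).
\end{equation}
The GNS map is the bijection $\Lambda:B\to L^2(B)$, with $(\Lambda(x)|\Lambda(y))=\psi(x^*y)$, and $B$ acts on $L^2(B)$ by left multiplication. In order to state results in their original form, we write $\sigma_z(a)=Q^{iz}aQ^{-iz}$, and $\sigma(b\otimes a)=a\otimes b$ for the swap on $B\otimes B^\op$. A space of operators $S$ is \emph{self-adjoint} if it equals $S^*=\{X^*:X\in S\}$.

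\section{Quantum adjacency matrices}\label{sec:adj}

Let $m:L^2(B)\otimes L^2(B)\to L^2(B)$ and $\eta:\mathbb C\to L^2(B)$ be given by $m(\Lambda(x)\otimes\Lambda(y))=\Lambda(xy)$ and $\eta(1)=\Lambda(1)$.

\begin{definition}
The \emph{Schur product} and the \emph{transpose} on $\mc B(L^2(B))$ are
\[ T_1\bullet T_2=m(T_1\otimes T_2)m^*, \qquad
T^t=(1\otimes\eta^*m)(1\otimes T\otimes1)(m^*\eta\otimes1). \]
An \emph{undirected quantum adjacency matrix} is an operator $A$ with $A=A\bullet A=A^*=A^t$.
\end{definition}

Thus $A$ is self-adjoint and satisfies axioms (1) and (2) of \cite[Definition~2.4]{daws}; nothing is assumed about loops. The mirror-image axiom (4) of \cite{daws} reads $((A^*)^t)^*=A$, which for self-adjoint $A$ is the same as $A^t=A$.

Let $E=\eta\eta^*$ be the projection onto $\mathbb C\Lambda(1)$. For $a,b\in B$ we have $EaE=\psi(a)E$, and $bEa$ is the rank-one operator $|\Lambda(b)\rangle\langle\Lambda(a^*)|$, sending $\Lambda(x)$ to $\psi(ax)\Lambda(b)$. So $b\otimes a\mapsto bEa$ is a linear bijection $B\otimes B\to\mc B(L^2(B))$. We may therefore define linear maps, and check linear identities, on the operators $bEa$.

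\begin{lemma}\label{lem:rankone}
For $a,b\in B$ and $T\in\mc B(L^2(B))$,
\[ (bEa)\bullet T=bTa, \qquad (bEa)^t=QaQ^{-1}Eb. \]
\end{lemma}
\begin{proof}
Put $\ell_b\xi=\Lambda(b)\otimes\xi$, so that $m\ell_b=b$. As $(bEa)\otimes T=\ell_bT\ell_{a^*}^*$, the first formula follows. Also $\ell_x^*m^*\Lambda(1)=\Lambda(x^*)$, and so
\[ (\Lambda(x)|(bEa)^t\Lambda(y))=\eta^*m\big(bEa\Lambda(x^*)\otimes\Lambda(y)\big)=\psi(ax^*)\psi(by). \]
By \eqref{eq:Q} this equals $\psi(x^*QaQ^{-1})\psi(by)=(\Lambda(x)|QaQ^{-1}Eb\Lambda(y))$.
\end{proof}

\section{Operator bimodules}\label{sec:bimod}

Let $B\subseteq\mc B(H)$ be any unital embedding, with $H$ finite-dimensional. A \emph{$B'$-bimodule} is a subspace $S\subseteq\mc B(H)$ with $B'SB'\subseteq S$. We give $\mc B(H)$ the inner product $\Tr(X^*Y)$. The map $X\mapsto X^*$ is then anti-unitary, so a subspace is self-adjoint if and only if its orthogonal complement is.

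\begin{lemma}\label{lem:bimod}
The action $(b\otimes a)(X)=bXa$ identifies $B\otimes B^\op$ with the $*$-algebra of $B'$-bimodule maps on $\mc B(H)$. In particular, the projections in $B\otimes B^\op$ are exactly the orthogonal projections onto $B'$-bimodules.
\end{lemma}
\begin{proof}
Using matrix units, the same formula identifies $\mc B(H)\otimes\mc B(H)^\op$ with the $*$-algebra of all linear maps on $\mc B(H)$. Expanding the second leg in a basis, and using $B''=B$, we see that a tensor commutes with $B'\otimes1$ exactly when it lies in $B\otimes\mc B(H)^\op$. The same holds for the other leg, and intersecting gives the first claim. For the second, a subspace is invariant under a $*$-algebra exactly when its orthogonal projection commutes with that algebra.
\end{proof}

One can also work in $H\otimes\overline H$, where $\overline H$ is the conjugate space. Put $y^\top\overline\zeta=\overline{y^*\zeta}$ and $J_0(\xi\otimes\overline\zeta)=\zeta\otimes\overline\xi$. The unitary
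\begin{equation}\label{eq:vec}
\mc B(H)\to H\otimes\overline H; \quad |\xi\rangle\langle\zeta|\mapsto\xi\otimes\overline\zeta
\end{equation}
turns $X\mapsto xXy$ into $x\otimes y^\top$, and $X\mapsto X^*$ into $J_0$.

\section{Equivalence of the descriptions}\label{sec:equiv}

For $T=\sum_i b_iEa_i$ define two elements of $B\otimes B^\op$ by
\[ P_T=\sum_i b_i\otimes a_i, \qquad e_T=\sum_i r^{-1}b_ir\otimes a_i. \]
As maps on $\mc B(H)$ they are similar: $P_T(rX)=re_T(X)$. Both $T\mapsto P_T$ and $T\mapsto e_T$ are linear bijections. In the notation of \cite{daws}, $e_T=\Psi'_{1/2,0}(T)$ and $\sigma(e_T)=\Psi_{0,1/2}(T)$.

We have $(bEa)^*=a^*Eb^*$, while Lemma~\ref{lem:rankone} gives $(bEa)\bullet(dEc)=bdEca$ and $(a^*Eb^*)^t=Qb^*Q^{-1}Ea^*$. Hence
\begin{equation}\label{eq:rules}
P_{T^*}(X)=P_T(X^*)^*, \qquad e_{T_1\bullet T_2}=e_{T_1}e_{T_2}, \qquad e_{(T^*)^t}=e_T^*.
\end{equation}

\subsection{From adjacency matrices to bimodules}

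\begin{theorem}[{\cite[Theorem~5.17]{daws}}]\label{thm:equiv}
There are bijections between:
\begin{enumerate}
\item\label{it:A} undirected quantum adjacency matrices $A$;
\item\label{it:e} projections $e\in B\otimes B^\op$ with $\sigma(e)=e$ and $(\sigma_z\otimes\sigma_z)(e)=e$ for all $z\in\mathbb C$;
\item\label{it:V} $B'\otimes(B')^\op$-invariant subspaces $V\subseteq H\otimes\overline H$ with $J_0(V)=V$ and $(Q\otimes(Q^{-1})^\top)(V)\subseteq V$;
\item\label{it:S} self-adjoint $B'$-bimodules $S\subseteq\mc B(H)$ with $QSQ^{-1}\subseteq S$.
\end{enumerate}
Here $e=e_A=\sigma(e_A)$, and $V$ and $S$ are the images of $e$. The invariance conditions in (\ref{it:V}) and (\ref{it:S}) then hold with equality.
\end{theorem}
\begin{proof}
Let $D(X)=QXQ^{-1}$, a positive invertible operator on the Hilbert space $\mc B(H)$. Each power $D^z:X\mapsto Q^zXQ^{-z}$ is invertible and is a polynomial in $D$. So if a subspace $S$ satisfies $D(S)\subseteq S$, then $D^z(S)=S$ for all $z$.

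Write the conditions in (\ref{it:A}) as $A=A\bullet A=(A^*)^t$ and $A=A^*$. By \eqref{eq:rules}, the former say that $e_A$ is a projection. By Lemma~\ref{lem:bimod}, such $A$ correspond bijectively to $B'$-bimodules, by taking the image $S$ of $e_A$. It remains to decide when $A=A^*$.

The idempotent $P_A$ has image $rS$ and kernel $rS^\perp=(r^{-1}S)^\perp$. By \eqref{eq:rules}, $P_{A^*}$ is the idempotent whose image and kernel are the adjoints of these spaces. Thus $A=A^*$ if and only if $rS$ and $r^{-1}S$ are both self-adjoint, that is,
\begin{equation}\label{eq:key}
D^{1/2}(S)=S^*=D^{-1/2}(S).
\end{equation}
The outer equality means that $D(S)=S$, and in that case both outer terms equal $S$. So \eqref{eq:key} is exactly the condition in (\ref{it:S}). This gives the bijection between (\ref{it:A}) and (\ref{it:S}).

The other two items are restatements of (\ref{it:S}). For (\ref{it:V}), apply \eqref{eq:vec}. For (\ref{it:e}), let $e$ be the projection onto a bimodule $S$. Then $\sigma(e)=\sigma(e^*)$ is the map $X\mapsto e(X^*)^*$, the projection onto $S^*$. Also $(\sigma_z\otimes\sigma_z)(e)=D^{iz}eD^{-iz}$. This equals $e$ for all $z$ exactly when $e$ commutes with $D$, which means $D(S)\subseteq S$, as $D$ is self-adjoint.
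\end{proof}

\begin{remark}
The same reasoning gives \cite[Theorem~5.14]{daws}, where $A^t=A$ is dropped. By \eqref{eq:rules}, $A=A\bullet A=A^*$ exactly when $P_A$ is an idempotent commuting with $X\mapsto X^*$, that is, $P_A^2=P_A=\sigma(P_A^*)$. By Lemma~\ref{lem:bimod}, such idempotents correspond to decompositions of $\mc B(H)$ as a direct sum of two self-adjoint $B'$-bimodules. This set of idempotents is preserved by $\sigma$, and by conjugation with the map $X\mapsto Q^{-s}XQ^{-s}$ for real $s$. These operations turn $A\mapsto P_A$ into the maps $\Psi_{s,s}$ and $\Psi'_{s,s}$ used in \cite{daws}.
\end{remark}

\subsection{Loops}

The following is \cite[Propositions~5.25 and~5.26]{daws}. The vectors called $u_0$ and $u_1$ there both correspond to $Q^{-1/2}$ under \eqref{eq:vec}.

\begin{corollary}\label{cor:loops}
Let $A,e,S$ be as in Theorem~\ref{thm:equiv}, and let $\lambda\in\{0,1\}$. The conditions
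\[ A\bullet1=\lambda1, \qquad 1\bullet A=\lambda1, \qquad m(\sigma_{-i/2}\otimes\id)(e)=\lambda1, \qquad e(Q^{-1/2})=\lambda Q^{-1/2} \]
are equivalent, where here $m(b\otimes a)=ba$. The last says that $Q^{-1/2}\in S$ if $\lambda=1$, and that $Q^{-1/2}\in S^\perp$ if $\lambda=0$.
\end{corollary}
\begin{proof}
Write $A=\sum_i b_iEa_i$ and $d=\sum_i b_ia_i$. Then $A\bullet1=d=m(\sigma_{-i/2}\otimes\id)(e)$ and $e(r^{-1})=r^{-1}d$. For the remaining condition, let $\rho(b)\Lambda(x)=\Lambda(xb)$, so that $\rho(a^*)^*=\rho(QaQ^{-1})$ by \eqref{eq:Q}. Using $\xi\mapsto\xi\otimes\Lambda(b)$ in place of $\ell_b$ in the proof of Lemma~\ref{lem:rankone} gives
\begin{equation}\label{eq:right}
T\bullet(bEa)=\rho(b)\,T\,\rho(QaQ^{-1}).
\end{equation}
So $1\bullet A$ is right multiplication by $\sum_i Qa_iQ^{-1}b_i=A^t\bullet1=d$. Each of the four conditions thus says that $d=\lambda1$.
\end{proof}

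\section{Quantum automorphisms}\label{sec:aut}

We begin with the classical case. Let $A$ be the adjacency matrix of a finite undirected graph, with $n$ non-zero entries, and let $Z=UAU^*$ for a permutation matrix $U$. If $Z$ is supported on the edges of the graph, then $\Tr(ZA)$ is the sum of the entries of $Z$, which is $n$. Also $\Tr(Z^2)=\Tr(A^2)=n$. So $\Tr((Z-A)^2)=0$, and $Z=A$. To repeat this in general, we only need substitutes for the trace and for the sum of the entries.

\subsection{Two invariant functionals}

Let $C\subseteq\mc B(K)$ be a unital $C^*$-algebra, and let $\alpha:B\to B\otimes C$ be a unital $*$-homomorphism which \emph{preserves} $\psi$, meaning that $(\psi\otimes\id)\alpha(b)=\psi(b)1$. Any $\psi$-preserving coaction of a compact quantum group is an example. Define $U\in\mc B(L^2(B))\otimes C$ and $\alpha_U:\mc B(L^2(B))\to\mc B(L^2(B))\otimes C$ by
\[ U(\Lambda(b)\otimes\xi)=\alpha(b)(\Lambda(1)\otimes\xi), \qquad \alpha_U(T)=U(T\otimes1)U^*. \]
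As $\alpha$ preserves $\psi$, the operator $U$ is an isometry, so $\alpha_U$ is a $*$-homomorphism. By definition $U(bE\otimes1)=\alpha(b)(E\otimes1)$, and as $bEa=(bE)(a^*E)^*$, we obtain
\begin{equation}\label{eq:alphaU}
\alpha_U(bEa)=\alpha(b)(E\otimes1)\alpha(a).
\end{equation}
Our two substitutes are the linear functionals on $\mc B(L^2(B))$ given by
\[ \tau(bEa)=\psi(ba), \qquad \omega(bEa)=\psi(b)\psi(a). \]

\begin{lemma}\label{lem:tau}
The map $\tau\otimes\id$ is positive and faithful, and for $X,Y\in\mc B(L^2(B))$,
\[ (\tau\otimes\id)\alpha_U(X)=\tau(X)1, \qquad (\omega\otimes\id)\alpha_U(X)=\omega(X)1, \qquad \tau(XY^t)=\omega(X\bullet Y). \]
Furthermore, $U$ is unitary.
\end{lemma}
\begin{proof}
For $b\neq0$ we have $\tau(bEb^*)=\psi(bb^*)>0$, so the density of $\tau$ is positive definite, say with eigenvalues $\lambda_j$. In an orthonormal eigenbasis, $(\tau\otimes\id)(Z^*Z)=\sum_{i,j}\lambda_jZ_{ij}^*Z_{ij}$, which proves the first claim.

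Take $X=bEa$ and $Y=dEc$. By \eqref{eq:alphaU},
\begin{align*}
(\tau\otimes\id)\alpha_U(X)&=(\psi\otimes\id)\big(\alpha(b)\alpha(a)\big)=\psi(ba)1,\\
(\omega\otimes\id)\alpha_U(X)&=(\psi\otimes\id)(\alpha(b))\,(\psi\otimes\id)(\alpha(a))=\psi(b)\psi(a)1.
\end{align*}
By Lemma~\ref{lem:rankone} and \eqref{eq:Q}, $XY^t=\psi(ca)\,bEd$ and $X\bullet Y=bdEca$. So both sides of the third identity equal $\psi(bd)\psi(ca)$.

Finally, the first identity with $X=1$ shows that $\tau\otimes\id$ annihilates the projection $1-UU^*$, which is therefore zero.
\end{proof}

\subsection{Invariant bimodules}

We now take $H=L^2(B)$, where $B'$ consists of the right multiplications. Let $J\Lambda(x)=\Lambda(rx^*r^{-1})$ and $\kappa(T)=JT^*J$. The unitary $\Lambda(x)\mapsto xr$, from $L^2(B)$ onto $B$ with the trace inner product, turns $J$ into $x\mapsto x^*$. So $J$ is an anti-unitary involution, and $\kappa$ is a linear involutive anti-automorphism which exchanges $B$ and $B'$.

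Given a linear bijection $R:C\to C$, put $\alpha_U^\op=(\kappa\otimes R)\alpha_U\kappa$. When $\alpha$ is a coaction of a compact quantum group and $R$ is the unitary antipode, the following is \cite[Theorem~9.18]{daws}.

\begin{theorem}\label{thm:aut}
Let $\alpha:B\to B\otimes C$ be a unital $*$-homomorphism preserving $\psi$. Let $A$ be an undirected quantum adjacency matrix, and put $S_0=\lin B'AB'$ and $M=\lin BAB$. Then $\kappa(S_0)=M$, and the following are equivalent:
\begin{enumerate}
\item\label{it:comm} $U(A\otimes1)=(A\otimes1)U$;
\item\label{it:inv} $\alpha_U(M)\subseteq M\otimes C$;
\item\label{it:op} $\alpha_U^\op(S_0)\subseteq S_0\otimes C$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\kappa(bEa)=|J\Lambda(a^*)\rangle\langle J\Lambda(b)|=(rar^{-1})E(r^{-1}br)$, and so $e_{\kappa(T)}=\sigma(e_T)$ for all $T$. By Theorem~\ref{thm:equiv}, $\kappa(A)=A$, whence $\kappa(S_0)=M$. As $\kappa\otimes R$ is a bijection carrying $M\otimes C$ onto $S_0\otimes C$, conditions (\ref{it:inv}) and (\ref{it:op}) are equivalent.

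Put $Z=\alpha_U(A)$. As $U$ is unitary, (\ref{it:comm}) says that $Z=A\otimes1$. If this holds, then \eqref{eq:alphaU} gives $\alpha_U(bAa)=\alpha(b)Z\alpha(a)\in M\otimes C$, which is (\ref{it:inv}).

For the converse, note from Lemma~\ref{lem:rankone} that each $X\in M$ has the form $T\bullet A$. The Schur product is associative by \eqref{eq:rules}, so $X\bullet A=X$. As $A=A^t$, Lemma~\ref{lem:tau} gives
\begin{equation}\label{eq:count}
\tau(XA)=\omega(X) \qquad (X\in M).
\end{equation}
In particular, $n=\tau(A^2)=\omega(A)$ is a real number. If (\ref{it:inv}) holds then $Z\in M\otimes C$, so by \eqref{eq:count} and Lemma~\ref{lem:tau},
\[ (\tau\otimes\id)\big(Z(A\otimes1)\big)=(\omega\otimes\id)(Z)=n1, \qquad
(\tau\otimes\id)(Z^2)=(\tau\otimes\id)\alpha_U(A^2)=n1. \]
Taking adjoints, also $(\tau\otimes\id)((A\otimes1)Z)=n1$. Therefore
\[ (\tau\otimes\id)\big((Z-A\otimes1)^2\big)=(n-n-n+n)1=0. \]
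As $Z-A\otimes1$ is self-adjoint and $\tau\otimes\id$ is faithful, $Z=A\otimes1$.
\end{proof}

\begin{remark}
For $H=L^2(B)$ we have $P_A(T)=A\bullet T$, and \eqref{eq:right} shows that this map has image $S_0$. So $S_0=Q^{1/2}S$, with $S$ as in Theorem~\ref{thm:equiv}. When $\psi$ is a trace, $Q$ is central, and hence $S_0=S$. This recovers \cite[Corollary~9.19]{daws}.
\end{remark}

\end{document}
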